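\documentclass[12pt, a4paper]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\Naff}{\mathcal N_{\mathrm{aff}}}
\newcommand{\Gt}{\widetilde G}
\newcommand{\Nb}{\overline N}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Eins}{\boldsymbol 1}
\newcommand{\spn}[1]{\langle #1\rangle}
\title{On the extension of representations of a minimal parabolic subgroup
to a $p$-adic reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

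\section{Introduction}
Let $G$ be the group of points of a connected reductive group over a
non-Archimedean local field $F$ of residue characteristic $p$. Let $B$ be a
minimal parabolic subgroup of $G$, let $N$ be its unipotent radical, and let
$d$ be the dimension of $N$ as an algebraic group. We ask when a mod $p$ or
$p$-adic representation of $B$ extends to $G$, and we prove a converse theorem
which reduces this question to semisimple rank one. Our coefficients are a
complete discrete valuation ring $\OO$ with uniformizer $\varpi$, its fraction
field $E$, and its residue field $k$, assumed to be of characteristic $p$.

The \emph{uniqueness} of an extension was studied by Berger \cite{berger} for
$\GL_2(\Qp)$ and by Pa\v{s}k\=unas \cite{pas} for $\GL_2(F)$. See also
\cite{vigps} for principal series and \cite{das}, \cite{xu} for two other
groups of rank one. The $p$-adic Langlands programme needs \emph{existence}.
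Colmez \cite{colmez} first attaches to a Galois representation a
representation of a Borel subgroup of $\GL_2(\Qp)$, and then has to show that
the whole group acts. To do the same for a general $G$ one faces two tasks:
\begin{itemize}
\item[(1)] for each simple root $\alpha$, extend the action of $B$ to the
parabolic subgroup $P_\alpha\supset B$ of semisimple rank one;
\item[(2)] check that these extensions satisfy the braid relations.
\end{itemize}
As a matter of group theory the second task cannot be avoided. Let $\Gt$ be
the free product of the $P_\alpha$ amalgamated over $B$, so that we have an
exact sequence
$$1\rightarrow R\rightarrow \Gt\rightarrow G\rightarrow 1.$$
A solution of (1) is a representation of $\Gt$, and (2) asks that $R$ act
trivially. As soon as there are two simple roots, $R$ is a non-trivial free
group. The presentation of $G$ due to Tits \cite{tits} uses the parabolic
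subgroups of semisimple rank two.

Call a representation of $\Gt$ smooth if it is smooth for every $P_\alpha$.
Call a smooth $k$-representation admissible if, for every choice of open
subgroups of the $P_\alpha$, their common fixed space is finite dimensional.
Our main result says that in characteristic $p$ the braid relations take care
of themselves.

\begin{thm}\label{main}
Let $\pi$ be a smooth $\OO[\Gt]$-module.
\begin{itemize}
\item[(i)] If $\pi$ is an irreducible admissible $k$-representation, then $R$
acts trivially. The groups $\Gt$ and $G$ have the same irreducible admissible
$k$-representations.
\item[(ii)] If $\pi$ has finite length and its irreducible subquotients are
admissible $k$-representations, then $(r_d-1)\cdots(r_0-1)$ kills $\pi$ for
all $r_0,\dots,r_d\in R$.
\item[(iii)] Let $\sigma$ be an irreducible admissible $k$-representation of
$G$. If $\pi|_B$ has a finite filtration with all graded pieces isomorphic to
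$\sigma|_B$, then $R$ acts trivially.
\end{itemize}
\end{thm}

There is no restriction on $G$, on $p$ or on the characteristic of $F$. An
example in \S\ref{irred} shows that in (ii) the action of $R$ need not be
trivial. We prove the theorem for the amalgam of any finite family of
parabolic subgroups which contain $B$ and generate $G$. In that generality (i)
is false for complex representations: one can glue two non-isomorphic
supercuspidal representations of $\GL_2(F)$ with the same central character
along their common Kirillov model.

For modules built from supersingular representations we also turn (1) into an
explicit condition on the action of $B$, namely one functional equation for
each simple root.

\begin{thm}\label{second}
Suppose that $k$ is algebraically closed and that the relative root system of
$G$ is simply laced. Let $\pi$ be a smooth $\OO[B]$-module with a finite
filtration whose graded pieces are restrictions of supersingular
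representations of $G$. Then $\pi$ extends to a smooth $\OO[G]$-module if and
only if for every simple root $\alpha$ there is an $\OO$-linear map
$A_\alpha:\pi\rightarrow\pi$ such that, for every $v\in\pi$ and every compact
$\Omega\subset N\setminus N^\alpha$,
$$A_\alpha(nt^mv)=\beta(s_\alpha,n)\,t^mv,\qquad \forall n\in\Omega,\quad
\forall m\gg0.$$
The extension is unique. Here $N^\alpha$, $s_\alpha$, $t$ and $\beta$ are
defined in \S\ref{not}.
\end{thm}

Simply laced means that in each irreducible component the indivisible roots
have the same length. This covers $\GL_n(F)$, its inner forms and all groups of
relative rank one. No relation between the $A_\alpha$ has to be checked, nor
even their invertibility. The criterion holds for every $G$ and every module
which is \emph{diffuse}, a property defined in \S\ref{super} in terms of $B$
alone. We use the hypothesis on the root system only to show that
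supersingular representations are diffuse, and we do not know if it is needed.

Passing to the limit we get:

\begin{cor}\label{introban}
Let $\Pi$ be a unitary $E$-Banach space representation of $B$, with
$B$-invariant unit ball $L$. Suppose that $L\otimes_\OO k$ has a finite
filtration whose graded pieces are restrictions of irreducible admissible
$k$-representations of $G$, and that we are given a continuous extension of
the action to each $P_\alpha$. Assume one of the following:
\begin{itemize}
\item[(a)] the only closed subspaces stable under all the $P_\alpha$ are $0$
and $\Pi$;
\item[(b)] the graded pieces are isomorphic to one another;
\item[(c)] the graded pieces are supersingular, and $k$ and $G$ are as in
Theorem \ref{second}.
\end{itemize}
Then the given actions are the restrictions of a unitary representation of $G$.
\end{cor}

For deformations, Theorem \ref{main} gives:

\begin{cor}\label{introext}
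Let $\sigma$ be an irreducible admissible $k$-representation of $G$. In the
categories of smooth $k$-representations, $\Ext^1_G(\sigma,\sigma)$ injects
into $\Ext^1_B(\sigma,\sigma)$, and its image is the intersection of the images
of the groups $\Ext^1_{P_\alpha}(\sigma,\sigma)$.
\end{cor}

Our starting point is that near a general point of the flag variety an element
of $G$ is well approximated by an element of $B$. This idea is due to Colmez
\cite{colmez}. Schneider, Vign\'eras and Z\'abr\'adi \cite{svz} developed it
for split groups over $\Qp$ in order to construct $G$-equivariant sheaves on
$G/B$. A representation is usually not a sheaf, and the approximation only
shows that $r-1$, for $r\in R$, is concentrated on a divisor. The new step is
that a smooth vector concentrated on a subvariety is also concentrated on all
its small translates. A general translate meets the next divisor properly, as
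in Kleiman's theorem \cite{kleiman}, so after $d+1$ steps nothing is left. To
start the argument we adapt Lemma 3.4 and Proposition 4.2 of \cite{pas}.
Extensions of representations that are trivial on a unipotent radical were
determined earlier, by different means, in \cite[\S II]{ahhv}.

We do not construct a $p$-adic Langlands correspondence. In particular we do
not verify the rank one conditions for any new family of representations of
$B$, and the criterion for a general diffuse module says nothing about
admissibility of the extension. What the results show is that, for the
representations covered above, task (1) is the whole problem.

\section{Notations}\label{not}
Let $S\subset B$ be a maximal split torus and $Z$ its centralizer, so that
$B=ZN$. Let $Z\Nb$ be the opposite parabolic subgroup and $\Delta$ the set of
simple roots. For $\alpha\in\Delta$ let $P_\alpha=M_\alpha N^\alpha$ be the
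standard Levi decomposition and put $N_\alpha=N\cap M_\alpha$, so that
$N=N_\alpha\ltimes N^\alpha$. Let $s_\alpha\in M_\alpha$ represent the
reflection in $\alpha$. We fix $t\in S$ with $|\alpha(t)|<1$ for all
$\alpha\in\Delta$. It is central in $Z$. As $m\to\infty$ we have
$t^mnt^{-m}\to1$ and $t^{-m}\bar nt^m\to1$, uniformly for $n$ and $\bar n$ in
compact subsets of $N$ and $\Nb$.

Multiplication $B\times\Nb\rightarrow G$ is an open embedding. For $g\in G$
put $D_g=\{n\in N: gn\in B\Nb\}$, and for $n\in D_g$ write
$$gn=\beta(g,n)\,\nu(g,n),\qquad \beta(g,n)\in B,\quad \nu(g,n)\in\Nb.$$
For example, in $\GL_2(F)$ and for $x\neq0$,
$$\beta\left(\begin{pmatrix}0&1\\1&0\end{pmatrix},
\begin{pmatrix}1&x\\0&1\end{pmatrix}\right)
=\begin{pmatrix}-x^{-1}&1\\0&x\end{pmatrix}.$$
We view $N$ as an open subset of $G/Z\Nb$ and denote the action of $G$ on this
space by a dot. Thus $\beta(g,n)\in(g\cdot n)Z$. An element $b\in B$ has
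$D_b=N$ and permutes the cosets $uN^\alpha$, $u\in N_\alpha$. The Bruhat
decomposition of $M_\alpha$ gives $D_{s_\alpha}=N\setminus N^\alpha$.

The variety $\mathbf N$ underlying $N$ is an affine space over $F$, so every
non-empty open subset of $N$ is Zariski dense in it. By a Zariski open subset
of $N$ we mean the set of $F$-points of an open $F$-subvariety of $\mathbf N$.
Each $D_g$ is non-empty and Zariski open.

From now on $(P_i)$ is any finite family of parabolic subgroups which contain
$B$ and generate $G$, repetitions being allowed. We let $\Gt$ be their amalgam
over $B$ and $R$ the kernel of $\Gt\rightarrow G$. Smoothness and admissibility
are defined as in the introduction, with the $P_i$ in place of the $P_\alpha$.
Maps between modules are $\OO$-linear, and $\spn X$ is the $\OO$-span of $X$.

\section{Key}\label{key}
In this section we attach supports in $N$ to vectors and to operators, and we
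show that a product of $d+1$ operators with small support is zero on all
vectors that have a support. Let $\pi$ be a smooth $\OO[B]$-module.

\begin{defi}
For an open subset $U\subseteq N$, let $\pi_U$ be the set of $v\in\pi$ for
which there are a compact set $\Omega\subseteq U$ and a finitely generated
$\OO$-submodule $W\subseteq\pi$ such that
$$v\in\spn{\Omega\,t^mW},\qquad\forall m\gg0.$$
We say that $v$ is \emph{carried} by a closed subset $Y\subseteq N$ if
$v\in\pi_U$ for every open $U\supseteq Y$.
\end{defi}

Each $\pi_U$ is an $\OO$-submodule, and $\pi_\emptyset=0$. Since $t$ is central
in $Z$, we have $b\pi_U=\pi_{b\cdot U}$ for $b\in B$.

\begin{defi}
A map $A:\pi\rightarrow\pi$ is \emph{bounded} if $\spn{b^{-1}Abv:b\in B}$ is
finitely generated for every $v\in\pi$. It \emph{vanishes on} an open set
$U\subseteq N$ if for every $v\in\pi$ and every compact $\Omega\subseteq U$ we
have $A(\Omega\,t^mv)=0$ for $m\gg0$. It is \emph{thin} if it is bounded and
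vanishes on a non-empty Zariski open subset of $N$.
\end{defi}

\begin{lem}\label{support}
Let $Y$ and $Y'$ be closed in $N$. If $v$ is carried by $Y$, and $A$ is bounded
and vanishes on $N\setminus Y'$, then $Av$ is carried by $Y\cap Y'$.
\end{lem}
\begin{proof}
Let $U\supseteq Y\cap Y'$ be open. Then $U\cup(N\setminus Y')$ contains $Y$. So
there are compact sets $\Omega_1\subseteq U$ and
$\Omega_2\subseteq N\setminus Y'$ and a finitely generated $W$ with
$v\in\spn{(\Omega_1\cup\Omega_2)t^mW}$ for $m\gg0$. Choose a finitely generated
$W'$ such that $AbW\subseteq bW'$ for all $b\in B$. For $m\gg0$ the map $A$
kills $\Omega_2t^mW$, and hence $Av\in\spn{\Omega_1t^mW'}$.
\end{proof}

\begin{prop}\label{nilp}
If $A_0,\dots,A_d$ are thin and $v\in\pi_N$, then $A_d\cdots A_0v=0$.
\end{prop}
\begin{proof}
Put $v_0=v$ and $v_{j+1}=A_jv_j$. We show by induction that $v_j$ is carried by
$\mathbf Y_j(F)$, for a closed $F$-subvariety $\mathbf Y_j$ of $\mathbf N$ of
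dimension at most $d-j$. Then $v_{d+1}$ is carried by the empty set, and so is
zero. We start with $\mathbf Y_0=\mathbf N$.

Let $\mathbf Y'\neq\mathbf N$ be a closed $F$-subvariety such that $A_j$
vanishes on $N\setminus\mathbf Y'(F)$. Pick one geometric point $y$ on each
geometric irreducible component of $\mathbf Y_j$. Each of the finitely many
conditions $\gamma y\notin\mathbf Y'$ on $\gamma$ defines a non-empty open
subvariety of $\mathbf N$ over an algebraic closure of $F$. The stabilizer of
$v_j$ in $N$ is open, hence Zariski dense, so it contains an element $\gamma$
satisfying all of them. Now $v_j=\gamma v_j$ is carried by
$\gamma\mathbf Y_j(F)$, and no component of $\gamma\mathbf Y_j$ lies in
$\mathbf Y'$. By Lemma \ref{support} we may take
$\mathbf Y_{j+1}=\gamma\mathbf Y_j\cap\mathbf Y'$.
\end{proof}

Thin operators will come from the following two computations in $\Gt$.

\begin{lem}\label{word}
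Let $\tilde g=h_l\cdots h_1\in\Gt$, with $h_j\in P_{i_j}$. Let $g_j$ be the
image of $h_j\cdots h_1$ in $G$, and put $g=g_l$ and $U=\bigcap_jD_{g_j}$.
\begin{itemize}
\item[(i)] For $n\in U$ we have
$\tilde g\,nt^m=\beta(g,n)\,t^m\mu_l\cdots\mu_1$ in $\Gt$, where
$\mu_j=\mu_j(n,m)\in P_{i_j}$ tends to $1$ as $m\to\infty$, uniformly for $n$
in a compact subset of $U$.
\item[(ii)] If $g=1$, there are compact sets $C\subseteq B$ and
$K_j\subseteq P_{i_j}$ such that $b^{-1}\tilde gb\in CK_l\cdots K_1$ in $\Gt$
for all $b\in B$.
\end{itemize}
\end{lem}
\begin{proof}
Put $g_0=1$, $\beta_j=\beta(g_j,n)$ and $\nu_j=\nu(g_j,n)$. The element
$\beta_j^{-1}h_j\beta_{j-1}$ of $P_{i_j}$ is equal in $G$ to
$\nu_j\nu_{j-1}^{-1}\in\Nb$, and it depends continuously on $n$. Let $\mu_j$ be
$t^{-m}(\beta_j^{-1}h_j\beta_{j-1})t^m$. Then $\mu_j\to1$ as claimed, and
$h_j\beta_{j-1}t^m=\beta_jt^m\mu_j$ holds in $P_{i_j}$. As $\beta_0=n$, this
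proves (i).

For (ii), choose $K_j$ compact with $P_{i_j}=BK_j$. Starting from $b_0=b$,
write $h_jb_{j-1}=b_j\kappa_j$ with $b_j\in B$ and $\kappa_j\in K_j$. Then
$b^{-1}\tilde gb=b^{-1}b_l\kappa_l\cdots\kappa_1$. Its image in $G$ is $1$, so
$b^{-1}b_l$ lies in the compact set $C=B\cap(K_l\cdots K_1)^{-1}$, the product
being taken in $G$.
\end{proof}

\begin{cor}\label{thin}
Let $\pi$ be a smooth $\OO[\Gt]$-module. In the notation of Lemma \ref{word},
for $v\in\pi$ and $\Omega\subseteq U$ compact,
\begin{equation}\label{formula}
\tilde g\,nt^mv=\beta(g,n)\,t^mv,\qquad\forall n\in\Omega,\quad\forall m\gg0.
\end{equation}
For every $r\in R$ the operator $r-1$ is thin.
\end{cor}
\begin{proof}
For $m\gg0$ every $\mu_j$ fixes $v$, which gives \eqref{formula}. As
$\beta(1,n)=n$, the operator $r-1$ vanishes on $U$. A compact subset of $P_i$
moves a smooth vector to finitely many vectors, so $r-1$ is bounded by Lemma
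\ref{word} (ii).
\end{proof}

We also need a supply of vectors in $\pi_N$.

\begin{defi}
A finitely generated $\OO$-submodule $W\subseteq\pi$ is \emph{refinable} if
$W\subseteq\spn{NtW}$. The $\OO[B]$-module $\pi$ is \emph{refinable} if it is
the union of such submodules.
\end{defi}

\begin{lem}\label{ref}
The union of the refinable $W\subseteq\pi$ is an $\OO[B]$-submodule contained
in $\pi_N$. A smooth extension of refinable $\OO[B]$-modules is refinable.
\end{lem}
\begin{proof}
If $W$ and $W'$ are refinable, so are $W+W'$ and $bW$ for $b\in B$, because
$bNt=Ntb$. The group $N$ is an increasing union of compact open subgroups $C$
with $tCt^{-1}\subseteq C$. For $C$ large we have $W\subseteq\spn{CtW}$, and
by iteration
\begin{equation}\label{iterate}
W\subseteq\spn{Ct^mW},\qquad\forall m\ge0.
\end{equation}
So $W\subseteq\pi_N$. Now let $\pi'$ and $\pi/\pi'$ be refinable and let
$v\in\pi$. Choose a finitely generated $W\ni v$ with refinable image in
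$\pi/\pi'$. Then $W\subseteq\spn{NtW}+W'$ for some refinable
$W'\subseteq\pi'$, and $W+W'$ is refinable.
\end{proof}

\section{Irreducible representations}\label{irred}
In this section we prove Theorem \ref{main}. We first compare smoothness and
admissibility for $G$ and for $\Gt$.

\begin{lem}\label{smooth}
An $\OO[G]$-module which is smooth for $B$ is smooth for $G$. A smooth
$k$-representation of $G$ is admissible for $G$ if and only if it is admissible
for $\Gt$.
\end{lem}
\begin{proof}
The group $\Nb$ is conjugate to $N$. So the stabilizer of a vector contains
open subgroups of $B$ and of $\Nb$, and is therefore open.

For the second assertion it is enough to show that open subgroups
$K_i\subseteq P_i$ generate an open subgroup $H$ of $G$. Every $P_\alpha$ lies
in some $P_i$, so $H$ contains a non-empty open subset of each $Bs_\alpha B$.
Let $w_0=s_{\alpha_1}\cdots s_{\alpha_l}$ be a reduced expression for the
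longest element of the Weyl group. The multiplication map
$\prod_jBs_{\alpha_j}B\rightarrow Bw_0B$ is a trivial bundle with fibre
$B^{l-1}$, so it is open. Hence $H$ contains a non-empty open subset of $G$.
\end{proof}

Let $\cc$ be an alcove in the apartment of $S$, let $I$ be its Iwahori subgroup
and $I_1$ the pro-$p$ Sylow subgroup of $I$. There is an Iwahori decomposition
$I_1=N_0Z_1\Nb_0$, the factors being the intersections of $I_1$ with $N$, $Z$
and $\Nb$, and $t^{-1}\Nb_0t\subseteq\Nb_0$. The group $I_1$ does not act on a
representation of $\Gt$, but the next proof makes a subgroup of it act on
certain finite dimensional subspaces.

\begin{prop}\label{give}
Every non-zero admissible $k$-representation $\pi$ of $\Gt$ contains a non-zero
refinable subspace.
\end{prop}
\begin{proof}
Put $B_1=N_0Z_1$ and $J_i=I_1\cap P_i=B_1(\Nb_0\cap P_i)$. The space
$W=\bigcap_i\pi^{J_i}$ is finite dimensional. We claim that if $v\neq0$ is fixed
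by all the groups $\Nb_0\cap P_i$, then $\spn{B_1v}\cap W\neq0$.

Identify $B_1$ with $I_1/\Nb_0$. The map $b\Nb_0\mapsto bv$ is locally constant
and $J_i$-equivariant for every $i$. It factors through the finite set
$X=I'\backslash I_1/\Nb_0$, for some open normal subgroup $I'$ of $I_1$. The
kernel of the surjection $k[X]\rightarrow\spn{B_1v}$ is stable under every
$J_i$, and hence under the subgroup of $I_1/I'$ which they generate. This
finite $p$-group therefore acts on $\spn{B_1v}$, compatibly with the $J_i$, and
it has a non-zero fixed vector. The claim follows.

The claim applies to $t^mv$, for any $v\neq0$ and $m$ large, so $W\neq0$. It
also applies to $tw$ for non-zero $w\in W$, and $\spn{B_1tw}=\spn{N_0tw}$.
Hence the spaces
$$W_0=W,\qquad W_{j+1}=W\cap\spn{N_0tW_j}$$
are all non-zero. They decrease, so $W_{j+1}=W_j$ for some $j$. This $W_j$ is
refinable.
\end{proof}

\begin{thm}\label{factor}
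The group $R$ acts trivially on every irreducible admissible
$k$-representation $\pi$ of $\Gt$.
\end{thm}
\begin{proof}
By Proposition \ref{give} and Lemma \ref{ref} there is a non-zero $v\in\pi_N$.
By Corollary \ref{thin} and Proposition \ref{nilp} there is a largest $j\ge0$
for which some vector $(r_j-1)\cdots(r_1-1)v$, with $r_1,\dots,r_j\in R$, is
non-zero. This vector is fixed by $R$. As $R$ is normal in $\Gt$, we get
$\pi^R=\pi$.
\end{proof}

Together with Lemma \ref{smooth} this proves Theorem \ref{main} (i). For the
other parts we use some standard Bruhat--Tits theory, see \cite[\S3]{vig1}.

Let $\NN$ be the normalizer of $S$ and put $Z_0=Z\cap I$. Then $I=Z_0I_1$ and
$G=B\NN I_1$. Let $s$ be the reflection in a wall of $\cc$. It has a lift
$\dot s\in\NN$ in the parahoric subgroup of the corresponding face of $\cc$,
and $\dot s^2\in Z_0$. Let $X_s\subseteq I_1$ be the affine root group of the
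half-apartment which contains $\cc$ and is bounded by this wall. It lies in the
root group of an indivisible root and fixes the half-apartment pointwise. It
acts transitively on the alcoves other than $\cc$ which contain the face, and
there are at least two of them. The parahoric subgroup is
$I\sqcup X_s\dot sI$.

Let $\pi$ be a smooth $k$-representation of $G$ and put $V=\pi^{I_1}$. The
Hecke operator $T_s$ acts on $V$ by $T_sv=\sum_uu\dot sv$, where $u$ runs over
$X_s$ modulo the stabilizer of $\dot s\cc$.

\begin{lem}\label{s}
For $v\in V$ we have
$$v\in\spn{\dot sZ_0T_sv}+\spn{u\dot sZ_0v:\ u\in X_s,\
u\dot s\cc\neq\dot s\cc}.$$
\end{lem}
\begin{proof}
We have $v=\dot s^{-1}T_sv-\sum_u\dot s^{-1}u\dot sv$, the sum being over the
non-trivial cosets. Each of these elements $\dot s^{-1}u\dot s$ lies in the
parahoric subgroup and sends $\cc$ neither to $\cc$ nor to $\dot s\cc$. So it
lies in $u'\dot sZ_0I_1$ for some $u'\in X_s$ with $u'\dot s\cc\neq\dot s\cc$.
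\end{proof}

For $x\in\NN$ let $C_x$ be the compact open subgroup of $N$ which fixes $x\cc$.

\begin{lem}\label{gallery}
Let $x,y\in\NN$, and let $\tau\in Z$ act on the apartment as a positive power
of $t$. Let $V'\subseteq V$ be a subspace stable under $Z_0$ and all the $T_s$.
Write $\tau^my=x\dot s_1\cdots\dot s_l\,\omega$, with the word $s_1\cdots s_l$
reduced and $\omega\cc=\cc$. If $m$ is large, then
$$xV'\subseteq\spn{C_x\,\tau^my\,\omega^{-1}V'}.$$
\end{lem}
\begin{proof}
Put $x_j=x\dot s_1\cdots\dot s_j$ and $H_j=x_{j-1}X_{s_j}x_{j-1}^{-1}$. Lemma
\ref{s} gives $x_{j-1}V'\subseteq\spn{H_jx_jV'}$, so it is enough to show that
$H_j\subseteq C_x$. The alcoves $x_j\cc$ form a minimal gallery. Hence $H_j$
fixes $x\cc$. It does not fix $\tau^my\cc$, for otherwise it would fix the whole
gallery, whereas it moves $x_j\cc$. The subgroup of $\Nb$ which fixes $x\cc$ is
compact, so it fixes $\tau^my\cc$ for $m$ large. Thus $H_j$ is not contained in
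$\Nb$. As it lies in a root group, it is contained in $N$.
\end{proof}

The element $\omega$ normalizes $I_1$. Taking $V'=V$, $\tau=t$ and $y=1$ we get
\begin{equation}\label{push}
xV\subseteq\spn{C_x\,t^mV},\qquad\forall m\gg0.
\end{equation}

\begin{prop}\label{admref}
The restriction to $B$ of an irreducible admissible $k$-representation $\sigma$
of $G$ is refinable.
\end{prop}
\begin{proof}
Put $V=\sigma^{I_1}$. By \eqref{push} we have
$\sigma=\spn{B\NN V}=\spn{BV}$, and $V\subseteq\spn{Nt^mV}$ for some $m\ge1$. So
$V+tV+\dots+t^{m-1}V$ is refinable, and Lemma \ref{ref} applies.
\end{proof}

\begin{cor}
Theorem \ref{main} (ii) holds.
\end{cor}
\begin{proof}
The irreducible subquotients are irreducible admissible representations of
$G$, by part (i). So $\pi$ is refinable, and $\pi=\pi_N$, by Proposition
\ref{admref} and Lemma \ref{ref}. Now use Corollary \ref{thin} and Proposition
\ref{nilp}.
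\end{proof}

Let $\sigma$ be an irreducible admissible $k$-representation of $G$. We say
that a smooth $\OO[B]$-module is \emph{of type $\sigma$} if it has a finite
filtration with all graded pieces isomorphic to $\sigma|_B$.

\begin{thm}\label{isotypic}
Every thin endomorphism of a module of type $\sigma$ is zero. In particular,
Theorem \ref{main} (iii) holds.
\end{thm}
\begin{proof}
We first treat $\sigma$ itself. Let $A$ be thin, vanishing on the non-empty
Zariski open set $U$, and let $g\in G$. Choose a compact set $K$ with $G=BK$.
For $b\in B$ write $gb=b'\kappa$, with $b'\in B$ and $\kappa\in K$. Then
$$b^{-1}(g^{-1}Ag)bv=\kappa^{-1}(b'^{-1}Ab')\kappa v,$$
so $g^{-1}Ag$ is bounded. Let $\Omega$ be a compact subset of the non-empty
Zariski open set $\{n\in D_g:g\cdot n\in U\}$. By \eqref{formula}, applied to
the family consisting of $G$ alone, we have $gnt^mv=(g\cdot n)t^mzv$ for
$n\in\Omega$ and $m\gg0$. Here $z$ stays in a compact subset of $Z$, so $zv$
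takes finitely many values. Hence $A$ kills these vectors for $m\gg0$, and
$g^{-1}Ag$ is thin.

It follows that the common kernel of the thin endomorphisms of $\sigma$ is
stable under $G$. It is non-zero by Propositions \ref{admref} and \ref{nilp},
as in the proof of Theorem \ref{factor}. So it is all of $\sigma$.

Now let $(\pi_j)$ be an increasing filtration of $\pi$ with graded pieces
$\sigma|_B$, and suppose that $A\neq0$ is thin. Take $i$ minimal with
$A\pi_i\neq0$, and $j$ minimal with $A\pi_i\subseteq\pi_j$. Then $A$ induces a
non-zero map $\pi_i/\pi_{i-1}\rightarrow\pi_j/\pi_{j-1}$, which is a thin
endomorphism of $\sigma$. This is a contradiction. The last assertion follows
from Corollary \ref{thin}.
\end{proof}

The following example shows that $R$ can act non-trivially in Theorem
\ref{main} (ii). Let $G'=\GL_2(F)$, with Borel subgroup $B'$, and let
$\mathcal I=\Ind_{B'}^{G'}\Eins$. The surjection of $\mathcal I$ onto the
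special representation $\Sp$ has a $B'$-equivariant section $\phi$, which is
not $G'$-equivariant, see \cite[\S5]{pas}. Take $G=G'\times G'$ and
$$\pi=(\Sp\boxtimes\Sp)\oplus(\mathcal I\boxtimes\mathcal I).$$
Let $B'\times G'$ act naturally, and let $G'\times B'$ act by the natural action
conjugated by the $B$-automorphism $1+\phi\boxtimes\phi$. The additive
commutator of the operators $(g_1,1)$ and $(1,g_2)$ is
$(\phi g_1-g_1\phi)\boxtimes(\phi g_2-g_2\phi)$, which is not always zero.

\section{Supersingular representations}\label{super}
In this section we prove Theorem \ref{second}.

\begin{defi}
A smooth $\OO[B]$-module $\pi$ is \emph{diffuse} if it is refinable and
$\pi=\pi_{N\setminus N^\alpha}$ for every $\alpha\in\Delta$.
\end{defi}

For example, a smooth character of $B$ is diffuse, while $C_c^\infty(N,k)$ is
not if $N\neq1$.

\begin{lem}\label{diffext}
A smooth extension of diffuse modules is diffuse.
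\end{lem}
\begin{proof}
Let $\pi'$ and $\pi/\pi'$ be diffuse and put $U=N\setminus N^\alpha$. By Lemma
\ref{ref}, $\pi$ is refinable. Given $v\in\pi$, there are thus a compact
$\Omega\subseteq U$ and a refinable $W\subseteq\pi$ with
$v\in\spn{\Omega t^mW}+\pi'$ for $m\gg0$. Let $C$ be as in \eqref{iterate}. For
$m$ large the compact set $\Omega'=\Omega t^mCt^{-m}$ lies in $U$, and
$\Omega t^mW\subseteq\spn{\Omega't^{m+j}W}$ for all $j\ge0$. So
$v\in\pi_U+\pi'$, and $\pi'=\pi'_U\subseteq\pi_U$.
\end{proof}

\begin{prop}\label{move}
Let $\pi$ be diffuse. For every open $U\subseteq N$ and every $g\in G$ we have
$\pi_U=\pi_{U\cap D_g}$.
\end{prop}
\begin{proof}
We first suppose that $U\subseteq D_h$ for some $h\in G$. Let
$\alpha\in\Delta$ and $Y=\{n\in U:h\cdot n\in N^\alpha\}$. We claim that
\begin{equation}\label{onestep}
\pi_U=\pi_{U\setminus Y}.
\end{equation}
If not, there are $v\in\pi$ and a sequence $b_j=n_jt^{m_j}$, with the $n_j$ in a
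compact subset of $U$ and $m_j\to\infty$, such that
$b_jv\notin\pi_{U\setminus Y}$ for all $j$. Write $hb_j=b_j'\nu_j$, where
$$b_j'=\beta(h,n_j)t^{m_j},\qquad\nu_j=t^{-m_j}\nu(h,n_j)t^{m_j}.$$
Then $\nu_j\to1$. Define $u_j\in N_\alpha$ by
$b_j'^{-1}\cdot N^\alpha=u_jN^\alpha$. Passing to a subsequence, either $u_j$
converges to some $u\in N_\alpha$, or it leaves every compact set, in which
case we put $u=1$. As $\pi=u\pi=\pi_{N\setminus uN^\alpha}$, there is a compact
open set $C\subseteq N\setminus uN^\alpha$ with $v\in\pi_C$. Then
$b_jv\in\pi_{b_j\cdot C}$, and $b_j\cdot C=n_jt^{m_j}Ct^{-m_j}$ lies in $U$ for
$j$ large. So it must meet $Y$. This gives $y_j\in C$ with
$\nu_j\cdot y_j\in u_jN^\alpha$. Along a subsequence $y_j$ tends to some
$y\in C$, and so does $\nu_j\cdot y_j$. Hence $u_j$ tends to the
$N_\alpha$-component of $y$. This excludes the second case, and in the first it
gives $y\in uN^\alpha$, contrary to the choice of $C$. So \eqref{onestep} holds.

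In general, write $g=b\,s_{\alpha_l}\cdots s_{\alpha_1}b'$ with $b,b'\in B$.
Put $h_j=s_{\alpha_j}\cdots s_{\alpha_1}b'$ for $0\le j\le l$, and
$$U_0=U,\qquad U_j=\{n\in U_{j-1}:h_{j-1}\cdot n\notin N^{\alpha_j}\}.$$
By induction $U_j\subseteq D_{h_j}$, so \eqref{onestep} gives
$\pi_{U_{j-1}}=\pi_{U_j}$. Finally $U_l\subseteq U\cap D_g$.
\end{proof}

\begin{thm}\label{converse}
Let $G$ be arbitrary and let $\pi$ be a diffuse $\OO[B]$-module. The following
are equivalent:
\begin{itemize}
\item[(i)] $\pi$ extends to a smooth $\OO[G]$-module;
\item[(ii)] for every $\alpha\in\Delta$, $\pi$ extends to a smooth
$\OO[P_\alpha]$-module;
\item[(iii)] for every $\alpha\in\Delta$ there is a map $A_\alpha$ satisfying
the functional equation of Theorem \ref{second}.
\end{itemize}
The extension in (i) is unique.
\end{thm}
\begin{proof}
Clearly (i) implies (ii). Given (ii), the action of $s_\alpha$ satisfies (iii),
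because $\nu(s_\alpha,n)$ lies in $P_\alpha$ and $t^{-m}\nu(s_\alpha,n)t^m$
fixes $v$ for $n\in\Omega$ and $m\gg0$.

Call an open subset of $N$ \emph{large} if it contains a finite intersection of
sets $D_h$. By Proposition \ref{move} we have $\pi=\pi_N=\pi_U$ for $U$ large.
Say that $A:\pi\rightarrow\pi$ \emph{realizes} $g\in G$ if there is a large
$U\subseteq D_g$ such that, for all $v\in\pi$ and all compact
$\Omega\subseteq U$,
$$A(nt^mv)=\beta(g,n)t^mv,\qquad\forall n\in\Omega,\quad\forall m\gg0.$$
The intersection of two large sets is large, so at most one map realizes $g$.
In any smooth extension the action of $g$ realizes $g$, by \eqref{formula}.
This proves uniqueness.

Suppose that $A$ realizes $g$ on $U$ and $A'$ realizes $g'$ on $U'$. The set
$U''=\{n\in U:g\cdot n\in U'\}$ is large: if $U'\supseteq\bigcap_hD_h$, then
$U''\supseteq U\cap\bigcap_hD_{hg}$. For $n$ in a compact subset of $U''$ write
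$\beta(g,n)=(g\cdot n)z$. Then $zv$ takes finitely many values, and for
$m\gg0$
$$A'A(nt^mv)=A'\bigl((g\cdot n)t^mzv\bigr)=\beta(g',g\cdot n)\,z\,t^mv
=\beta(g'g,n)\,t^mv.$$
So $A'A$ realizes $g'g$. The action of $b\in B$ realizes $b$, and (iii) says
that each $s_\alpha$ is realized. By the Bruhat decomposition every $g\in G$ is
then realized, by a unique map $A_g$, and $g\mapsto A_g$ is an action of $G$
extending that of $B$. It is smooth by Lemma \ref{smooth}.
\end{proof}

Suppose now that $k$ is algebraically closed. An irreducible admissible
representation $\sigma$ of $G$ is supersingular if and only if it is not a
subquotient of the parabolic induction of an irreducible admissible
representation of a proper Levi subgroup \cite{ahhv}. We use one known fact
about such $\sigma$:
\begin{itemize}
\item[($*$)] There is a non-zero $v\in\sigma^{I_1}$ which is an eigenvector for
$Z_0$ and for all the $T_s$, such that every irreducible component of the
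affine Coxeter diagram contains an $s$ with $T_sv=0$.
\end{itemize}
Indeed, $\sigma^{I_1}$ is a supersingular module for the pro-$p$ Iwahori--Hecke
algebra, by Ollivier and Vign\'eras \cite[Theorem 1.1]{ov}. A simple
supersingular module contains a character of the affine subalgebra which on no
irreducible component is a twist of the sign character, by Vign\'eras
\cite[Theorems 6.15 and 6.18]{vig3}.

\begin{thm}\label{ssdiffuse}
If the relative root system of $G$ is simply laced, then every supersingular
representation $\sigma$ is diffuse.
\end{thm}
\begin{proof}
By Proposition \ref{admref}, $\sigma$ is refinable. Fix $\alpha\in\Delta$ and
put
$$\Sigma=\bigcap_{u\in N_\alpha}\sigma_{N\setminus uN^\alpha}.$$
This is a $B$-subrepresentation, and we will show that $\Sigma=\sigma$.

Let $v$ be as in ($*$), and choose $s$ with $T_sv=0$ in the component
corresponding to $\alpha$. The Weyl group is transitive on the indivisible
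roots of this component, so there is $y\in\NN$ with
$H:=yX_sy^{-1}\subseteq N_\alpha$. Put $C=C_{y\dot s}$. By \eqref{push} we have
$y\dot s\,\sigma^{I_1}\subseteq\sigma_C$, and so Lemma \ref{s} gives
$yv\in\sum_{u\in H\setminus C}\sigma_{uC}$. Since $H$ fixes $yv$, it follows that
$$yv\in\sum_{u\in H\setminus u_0C}\sigma_{uC},\qquad\forall u_0\in H.$$
We have $C=(C\cap N_\alpha)(C\cap N^\alpha)$. Hence a given coset of $N^\alpha$
meets at most one of the sets $uC$ with $u\in H$, and we may omit that one by
the choice of $u_0$. Thus $yv\in\Sigma$.

Let $\Naff$ be the normal subgroup of $\NN$ generated by $Z_0$ and the
$\dot s$. The quotient $\Naff/Z_0$ is the affine Weyl group, which acts simply
transitively on the alcoves of the apartment. It contains the translation by a
positive power of $t$; let $\tau\in Z\cap\Naff$ be a lift. For $x\in y\Naff$
apply Lemma \ref{gallery} with $V'=kv$. The element $\omega$ lies in $\Naff$,
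hence in $Z_0$, and we get $xv\in\spn{Byv}\subseteq\Sigma$. Since $\Naff$
surjects onto the Weyl group, $\NN=Zy\Naff$. So $\Sigma$ contains
$B\NN I_1v=Gv$, and $\Sigma=\sigma$.
\end{proof}

Theorem \ref{second} follows from Theorem \ref{ssdiffuse}, Lemma \ref{diffext}
and Theorem \ref{converse}.

\section{Applications}\label{last}
We apply the preceding results first to deformations and then to Banach space
representations. Let $\sigma$ be an irreducible admissible $k$-representation
of $G$.

\begin{thm}\label{deform}
A smooth $\OO[B]$-module of type $\sigma$ extends smoothly to $G$ if and only if
it extends smoothly to every $P_\alpha$. If $\pi$ and $\pi'$ are smooth
$\OO[G]$-modules whose restrictions to $B$ are of type $\sigma$, then
$\Hom_B(\pi,\pi')=\Hom_G(\pi,\pi')$.
\end{thm}
\begin{proof}
The first assertion is Theorem \ref{isotypic} for the family $(P_\alpha)$,
together with Lemma \ref{smooth}. Theorem \ref{isotypic} for the family $(G,G)$
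shows that a module of type $\sigma$ has at most one smooth extension to $G$.
If $\phi\in\Hom_B(\pi,\pi')$, then conjugating the action of $G$ on
$\pi\oplus\pi'$ by the $B$-automorphism $1+\phi$ gives a second extension. It
coincides with the first, so $\phi$ is $G$-equivariant.
\end{proof}

In particular, a deformation of $\sigma|_B$ over an Artinian local
$\OO$-algebra with residue field $k$ comes from a deformation of $\sigma$
exactly when it extends to every $P_\alpha$.

\begin{proof}[Proof of Corollary \ref{introext}]
By Theorem \ref{deform}, a $B$-equivariant splitting of a self-extension of
$\sigma$ is $G$-equivariant. This gives the injectivity. If the class of
$0\rightarrow\sigma\rightarrow\pi\rightarrow\sigma\rightarrow0$ comes from every
$P_\alpha$, the same theorem shows that $\pi$ extends to $G$ and that both maps
are $G$-equivariant.
\end{proof}

\begin{defi}
A \emph{Banach space representation} of a topological group $H$ is an
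$E$-Banach space $\Pi$ with a linear action for which
$H\times\Pi\rightarrow\Pi$ is continuous. It is \emph{unitary} if some
$H$-invariant norm defines its topology.
\end{defi}

In the next theorem we do not assume that the groups $P_i$ preserve a common
lattice. That is part of the conclusion.

\begin{thm}\label{banach}
Let $\Pi$ be a unitary Banach space representation of $B$, with $B$-invariant
unit ball $L$, such that $L/\varpi L$ is refinable. Suppose that for each $i$ we
are given an extension of $\Pi$ to a Banach space representation of $P_i$. Then
$(r_d-1)\cdots(r_0-1)$ kills $\Pi$ for all $r_0,\dots,r_d\in R$. Suppose further
that one of the following holds:
\begin{itemize}
\item[(a)] $\Pi$ is topologically irreducible under $\Gt$;
\item[(b)] $L/\varpi L$ is of type $\sigma$;
\item[(c)] $L/\varpi L$ is diffuse.
\end{itemize}
Then $R$ acts trivially and $\Pi$ is a unitary Banach space representation of
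$G$.
\end{thm}
\begin{proof}
The $\OO[B]$-modules $L/\varpi^eL$ are smooth, and they are refinable by Lemma
\ref{ref}. Let $r\in R$, and choose $c$ such that $A=\varpi^c(r-1)$ preserves
$L$. We apply Lemma \ref{word} to $r$. By part (ii), for $v\in L$ the set
$\{b^{-1}Abv:b\in B\}$ is relatively compact, so it has finite image in
$L/\varpi^eL$. By part (i), and because $B$ acts by isometries,
$$\lVert A(nt^mv)\rVert=\lVert\varpi^c(\mu_l\cdots\mu_1v-v)\rVert
\longrightarrow0,$$
uniformly for $n$ in a compact subset of $U=\bigcap_jD_{g_j}$. So $A$ induces on
each $L/\varpi^eL$ a bounded map which vanishes on $U$, and this map is thin.
The first assertion now follows from Proposition \ref{nilp}.

In case (a) it follows that $\Pi^R\neq0$. This subspace is closed and stable
under $\Gt$, so it is $\Pi$. In case (b), $A$ is zero on every $L/\varpi^eL$ by
Theorem \ref{isotypic}. In case (c) the same holds, because
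$L/\varpi^eL=(L/\varpi^eL)_U$ by Lemma \ref{diffext} and Proposition \ref{move}.

In each case $G$ acts on $\Pi$ by bounded operators. The action is continuous
on $B$ and on the conjugate $\Nb$ of $N$, hence on the open set $B\Nb$, and
hence on $G$. Write $G=BK$ with $K$ compact. By the Banach--Steinhaus theorem
the operators in $K$ are uniformly bounded. So
$v\mapsto\sup_{g\in G}\lVert gv\rVert$ is a $G$-invariant norm equivalent to the
given one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{introban}]
The module $L/\varpi L$ is refinable by Proposition \ref{admref} and Lemma
\ref{ref}. In case (c) it is diffuse by Theorem \ref{ssdiffuse} and Lemma
\ref{diffext}. Apply Theorem \ref{banach} to the family $(P_\alpha)$.
\end{proof}

\end{document}
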